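\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Besov Spaces via Fractional Poisson Kernel]{Besov Spaces via Fractional Poisson Kernel on Carnot Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Maalaoui, Pinamonti and Speight which describes homogeneous Besov seminorms in Carnot groups through the fractional Poisson kernel. The proof works for all $1\leq p,q\leq\infty$ and all $L^p$ functions, and it also yields their description through the fractional heat kernel.
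\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a function can be read from the growth of the derivatives of its extension to a half space. Descriptions of Besov spaces of this kind are useful in nonlocal PDEs, since they replace fractional quantities by local ones. This note contains an elementary proof of such a description in Carnot groups, due to Maalaoui, Pinamonti and Speight \cite{MPS}.

Carnot groups are the nilpotent Lie groups on which sub-Riemannian geometry is modelled. They carry dilations, a sub-Laplacian and a heat kernel, but their Fourier transform is operator valued and much harder to use than the Euclidean one. All the background needed here can be found in \cite{Fol,FS}.

In $\R^n$, the description of Besov spaces by harmonic and caloric extensions goes back to Taibleson \cite{Tai}. Bui and Candy \cite{BC} treated general Poisson like kernels by Fourier analysis, and their results are applied to the fractional Poisson kernel in \cite{Ing}. In Carnot groups, the heat and Poisson semigroups were used by Saka \cite{Saka}. Littlewood--Paley theories based on Schwartz kernels are developed in \cite{FM,HRRV}. For abstract semigroups and sectorial operators, quantities of the same type describe real interpolation spaces \cite{BB,Haa}.

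The fractional Poisson kernel $p_\alpha$ solves the extension problem of Caffarelli and Silvestre \cite{CS}. Its expression through the heat kernel is due to Stinga and Torrea \cite{ST} and, in Carnot groups, to Ferrari and Franchi \cite{FF}. It is not a Schwartz function, and it does not form a semigroup unless $\alpha=1/2$. The main result of \cite{MPS}, Theorem 4.6 there, states that each of $\nabla_\G u$, $\partial_t u$ and $\Delta_b u$, where $u=f*p_\alpha$, nevertheless determines the Besov seminorm of $f$. The proof in \cite{MPS} has four ingredients: pointwise bounds for the derivatives of $p_\alpha$, a reproducing kernel built from the spectral theorem and Christ's multiplier theorem \cite{Chr}, the extension equation, and bounds for Riesz transforms, which require $1<p<\infty$.

We prove this result as Theorem \ref{poisson} without any of these ingredients. Write $\cL=-\Delta_b$. The only property of $p_\alpha$ that we use is that $u(t)=\int e^{-t^2r\cL}f\dd\mu(r)$ for a positive measure $\mu$ with suitable moments. The upper bounds then follow from those for the heat kernel by Minkowski's inequality. For the lower bounds we apply one further heat operator to $u(t)$. The product $e^{-t^2\cL}e^{-t^2r\cL}=e^{-t^2(1+r)\cL}$ is again a heat operator, so the fundamental theorem of calculus gives, in the sense of Lemma \ref{key},
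\begin{equation}\label{idea}
\int_0^\infty e^{-t^2\cL}\big(t^2\cL u(t)\big)\frac{\dd t}{t}=\Big(\int_0^\infty\frac{\dd\mu(r)}{2(1+r)}\Big)f.
\end{equation}
The constant is nonzero because $\mu$ is positive, so there is no reproducing kernel to construct. The extra heat operator supplies the smoothing needed to estimate differences of $f$. It also absorbs one derivative from $\cL$, which takes the place of the Riesz transforms. Changing the measure gives the statement for $\partial_tu$ and also Theorem \ref{heat}, the characterization by the fractional heat kernel from \cite[Theorem 3.4]{MPS}. We do not discuss the square function, BMO and commutator estimates of \cite{MPS}.

Identity \eqref{idea} is an instance of the reproducing formulas of Calder\'on \cite{Cal} and McIntosh \cite{McI}, and such formulas are the usual route to lower bounds, as in \cite{BC,Haa}. The estimates for Schwartz kernels and the use of Schur's test are also classical; compare \cite{Tai,Saka,MPS}. Our contribution is the choice of the heat operator as the second factor, which makes the formula elementary and treats all four quantities at once.

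The rest of the note has four parts.

In Section \ref{prelim} we fix notation and state the basic properties of the heat kernel.

In Section \ref{averages} we prove upper and lower bounds for an arbitrary positive average of heat kernels.

In Section \ref{secheat} and Section \ref{secpoisson} we specialize these bounds to the fractional heat kernel and to the fractional Poisson kernel.

\section{Preliminaries}\label{prelim}

\subsection{Carnot Groups}

Let $\G$ be a \emph{Carnot group}, that is, a connected and simply connected Lie group with Lie algebra $V_1\oplus\dots\oplus V_\ell$, where $[V_1,V_i]=V_{i+1}$ and $V_{\ell+1}=\{0\}$. Fix a basis $X_1,\dots,X_n$ of left invariant vector fields adapted to this decomposition, with $X_1,\dots,X_m$ spanning $V_1$. Let $\widetilde X_j$ be the right invariant field which agrees with $X_j$ at the identity. We put
\[
\nabla_\G g=(X_1g,\dots,X_mg),\qquad \cL=-\Delta_b=-\sum_{j=1}^mX_j^2.
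\]

We identify $\exp(\sum y_iX_i)$ with $y\in\R^n$. Lebesgue measure is then invariant under left and right translations and under inversion. The fields $X_j$ and $\widetilde X_j$ have polynomial coefficients, so they preserve the Schwartz space $\cS(\G)=\cS(\R^n)$. The dilation $\delta_t$ multiplies $V_i$ by $t^i$ and has Jacobian $t^Q$, where $Q=\sum i\dim V_i$. We fix a \emph{homogeneous norm} $|\cdot|$, namely a continuous function which is positive away from the identity and satisfies $|\delta_ty|=t|y|$ and $|y^{-1}|=|y|$. By homogeneity, $|y_i|\lesssim|y|$ when $|y|\leq1$, and there is $c_\G>0$ such that
\begin{equation}\label{polar}
\int_\G M(|y|)\frac{\dd y}{|y|^Q}=c_\G\int_0^\infty M(r)\frac{\dd r}{r}\qquad\text{for all measurable }M\geq0.
\end{equation}
The constants in $\lesssim$ and $\approx$ may depend on $\G$, on the exponents, and on the fixed kernels and measures. They never depend on $f$, $g$, $t$ or $y$.

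Convolution and rescaling are defined by
\[
(g*\phi)(x)=\int_\G g(z)\phi(z^{-1}x)\dd z=\int_\G g(xy)\phi(y^{-1})\dd y,\qquad \phi_t=t^{-Q}\phi\circ\delta_{1/t}.
\]
Thus $\|g*\phi_t\|_{L^p}\leq\|g\|_{L^p}\|\phi\|_{L^1}$. For $\phi\in\cS(\G)$ and $j\leq m$ we have $\int_\G X_j\phi=0$ and
\begin{equation}\label{move}
tX_j(g*\phi_t)=g*(X_j\phi)_t,\qquad t\,(X_jg)*\phi_t=g*(\widetilde X_j\phi)_t.
\end{equation}
The first identity holds for $g\in L^p(\G)$. The second is an integration by parts, valid when $g$ is smooth and $g$, $X_jg$ are bounded. We call $\phi$ \emph{even} if $\phi(y^{-1})=\phi(y)$ for all $y$.

\subsection{Heat Kernel}

The following facts are proved in \cite[Section 3]{Fol} and \cite[Section 1.G]{FS}.

\begin{theorem}
There is an even nonnegative function $h\in\cS(\G)$ with $\int_\G h=1$ such that the heat kernel $h(r,\cdot)=h_{\sqrt r}$ satisfies
\[
\partial_rh(r,\cdot)=-\cL h(r,\cdot),\qquad h(r,\cdot)*h(r',\cdot)=h(r+r',\cdot)\qquad\text{for all }r,r'>0.
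\]
\end{theorem}

Hence the operators $H_rf=f*h_{\sqrt r}$ form a semigroup of contractions on $L^p(\G)$ for $1\leq p\leq\infty$. Set $\psi=\cL h$. This Schwartz function has integral zero, and it is even because it equals $-\partial_rh(r,\cdot)$ at $r=1$. The map $r\mapsto h(r,\cdot)$ is smooth from $(0,\infty)$ to $L^1(\G)$. Therefore, for $f\in L^p(\G)$ and $t,r>0$,
\begin{equation}\label{psi}
f*\psi_{t\sqrt r}=t^2r\,\cL H_{t^2r}f=-\tfrac12\,t\,\partial_tH_{t^2r}f,
\end{equation}
where the derivative exists in $L^p(\G)$. Finally, let $\varphi\in C_c(\G)$. Since $h_{\sqrt r}$ is an approximate identity, $H_r\varphi\to\varphi$ in $L^{p'}(\G)$ as $r\to0$, also when $p'=\infty$. Since $h$ is even, it follows that
\begin{equation}\label{weak}
\int_\G(H_rf)\,\varphi=\int_\G f\,H_r\varphi\longrightarrow\int_\G f\varphi\qquad\text{as }r\to0.
\end{equation}

\subsection{Besov Spaces}

From now on $1\leq p,q\leq\infty$, and $L^q$ norms are read as suprema when $q=\infty$. For $y\in\G$ let
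\[
D^1_yf(x)=f(xy)-f(x),\qquad D^2_yf(x)=f(xy)+f(xy^{-1})-2f(x).
\]

\begin{definition}\label{defB}
Let $0<s<2$. Put $k=1$ if $s<1$, and $k=2$ if $s\geq1$. The \emph{homogeneous Besov seminorm} of $f\in L^p(\G)$ is
\[
\|f\|_{\dot B^s_{p,q}}=\Big(\int_\G\big(|y|^{-s}\|D^k_yf\|_{L^p}\big)^q\frac{\dd y}{|y|^Q}\Big)^{1/q}\in[0,\infty].
\]
\end{definition}

For $s<1$ this is the definition in \cite{MPS}. The range $1\leq s<2$ appears in \cite[Theorem 4.6]{MPS} without a separate definition, and there we use second differences, as is customary. For a continuous map $F\colon(0,\infty)\to L^p(\G)$, whose variable will always be called $t$, we write
\[
N_s(F)=\Big(\int_0^\infty\big(t^{-s}\|F(t)\|_{L^p}\big)^q\frac{\dd t}{t}\Big)^{1/q}.
\]
We pass between these two quantities by Schur's test.

\begin{lemma}\label{schur}
Suppose $M\geq0$ and $\int_0^\infty M(r)\frac{\dd r}{r}<\infty$. Then the kernel $K(t,y)=M(|y|/t)$ defines bounded integral operators in both directions between $L^q(\G,\frac{\dd y}{|y|^Q})$ and $L^q((0,\infty),\frac{\dd t}{t})$.
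\end{lemma}

\begin{proof}
By \eqref{polar}, the integral of $K$ in either variable is at most a fixed constant $C$. This settles the case $q=\infty$. For $q<\infty$, H\"older's inequality gives $(\int K|g|)^q\leq C^{q-1}\int K|g|^q$, and we integrate in the remaining variable.
\end{proof}

\section{Besov Spaces via Averaged Heat Kernels}\label{averages}

In this section $0<s<2$, the integer $k>s$ is as in Definition \ref{defB}, $f\in L^p(\G)$, and $\nu$ is a nonzero finite positive Borel measure on $(0,\infty)$. We study
\[
\Psi^\nu_tf=\int_0^\infty f*\psi_{t\sqrt r}\dd\nu(r).
\]
The integrand is bounded and continuous in $L^p(\G)$, so the same is true of $t\mapsto\Psi^\nu_tf$. We begin with the upper bound.

\begin{proposition}\label{upper}
Let $\phi\in\cS(\G)$ have integral zero, and suppose that $\phi$ is even if $k=2$. If $\int r^{s/2}\dd\nu(r)<\infty$, then
\[
N_s\Big(\int_0^\infty f*\phi_{t\sqrt r}\dd\nu(r)\Big)\lesssim\|f\|_{\dot B^s_{p,q}}.
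\]
\end{proposition}

\begin{proof}
A change of variable gives $N_s(f*\phi_{t\sqrt r})=r^{s/2}N_s(f*\phi_t)$. By Minkowski's inequality it is therefore enough to bound $N_s(f*\phi_t)$. The assumptions on $\phi$ give
\[
(f*\phi_t)(x)=\frac1k\int_\G D^k_yf(x)\,\phi_t(y^{-1})\dd y.
\]
Since $|\phi(z)|\lesssim(1+|z|)^{-Q-s-1}$, it follows that
\[
t^{-s}\|f*\phi_t\|_{L^p}\lesssim\int_\G M\Big(\frac{|y|}{t}\Big)\,|y|^{-s}\|D^k_yf\|_{L^p}\frac{\dd y}{|y|^Q},\qquad M(r)=\frac{r^{Q+s}}{(1+r)^{Q+s+1}}.
\]
Now apply Lemma \ref{schur}.
\end{proof}

The lower bound needs two lemmas. The first says that convolution with $\phi_t$ smooths at scale $t$.

\begin{lemma}\label{smooth}
Let $\phi\in\cS(\G)$. For all $g\in L^p(\G)$, $y\in\G$ and $t>0$,
\[
\|D^k_y(g*\phi_t)\|_{L^p}\lesssim\min\{1,|y|/t\}^k\,\|g\|_{L^p}.
\]
\end{lemma}

\begin{proof}
We have $D^k_y(g*\phi_t)=g*(D^k_z\phi)_t$ with $z=\delta_{1/t}y$. So it suffices to show that $\|D^k_z\phi\|_{L^1}\lesssim\min\{1,|z|\}^k$. This is clear if $|z|\geq1$. If $|z|\leq1$, write $z=\exp Z$ with $Z=\sum_{i=1}^n z_iX_i$ and $|z_i|\lesssim|z|$. Taylor's formula for the function $\theta\mapsto\phi(x\exp(\theta Z))$ on $[-1,1]$, integrated in $x$, gives $\|D^k_z\phi\|_{L^1}\leq\|Z^k\phi\|_{L^1}\lesssim|z|^k$.
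\end{proof}

The second lemma is the precise form of \eqref{idea}.

\begin{lemma}\label{key}
Let $c_\nu=\int\frac{r}{2(1+r)}\dd\nu(r)$, so that $0<c_\nu<\infty$. For every $y\in\G$,
\[
c_\nu\|D^k_yf\|_{L^p}\leq\int_0^\infty\|D^k_yH_{t^2}\Psi^\nu_tf\|_{L^p}\frac{\dd t}{t}.
\]
\end{lemma}

\begin{proof}
By \eqref{psi} and the semigroup law,
\[
H_{t^2}(f*\psi_{t\sqrt r})=t^2r\,\cL H_{t^2(1+r)}f=-\frac{r}{2(1+r)}\,t\,\partial_tH_{t^2(1+r)}f.
\]
Integrating in $r$ and over $0<a\leq t\leq b$, we obtain
\begin{equation}\label{ftc}
\int_a^bH_{t^2}\Psi^\nu_tf\frac{\dd t}{t}=\int_0^\infty\frac{r}{2(1+r)}\big(H_{a^2(1+r)}f-H_{b^2(1+r)}f\big)\dd\nu(r).
\end{equation}
Take $\varphi\in C_c(\G)$ with $\|\varphi\|_{L^{p'}}\leq1$. The quantity $\int_\G(D^k_yH_\tau f)\varphi$ is bounded in $\tau$. It tends to $\int_\G(D^k_yf)\varphi$ as $\tau\to0$, by \eqref{weak} applied to $\varphi$ and its translates. It tends to $0$ as $\tau\to\infty$, by Lemma \ref{smooth}. Now apply $D^k_y$ to \eqref{ftc}, integrate against $\varphi$, and let $a\to0$ and $b\to\infty$. Dominated convergence gives
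\[
c_\nu\Big|\int_\G(D^k_yf)\,\varphi\Big|\leq\int_0^\infty\|D^k_yH_{t^2}\Psi^\nu_tf\|_{L^p}\frac{\dd t}{t}.
\]
Taking the supremum over $\varphi$ proves the lemma.
\end{proof}

\begin{proposition}\label{lower}
Suppose that
\[
H_{t^2}\Psi^\nu_tf=\sum_jF_j(t)*\phi^j_t\qquad\text{for all }t>0,
\]
where the sum is finite, $\phi^j\in\cS(\G)$, and the maps $F_j\colon(0,\infty)\to L^p(\G)$ are continuous. Then $\|f\|_{\dot B^s_{p,q}}\lesssim\sum_jN_s(F_j)$.
\end{proposition}

\begin{proof}
Lemma \ref{key} and Lemma \ref{smooth} give
\[
|y|^{-s}\|D^k_yf\|_{L^p}\lesssim\sum_j\int_0^\infty M\Big(\frac{|y|}{t}\Big)\,t^{-s}\|F_j(t)\|_{L^p}\frac{\dd t}{t},\qquad M(r)=\frac{\min\{1,r\}^k}{r^s}.
\]
Since $0<s<k$, Lemma \ref{schur} applies.
\end{proof}

\begin{theorem}\label{general}
If $\int r^{s/2}\dd\nu(r)<\infty$, then $N_s(\Psi^\nu_tf)\approx\|f\|_{\dot B^s_{p,q}}$.
\end{theorem}

\begin{proof}
Use Proposition \ref{upper} with $\phi=\psi$, and Proposition \ref{lower} with the single term $H_{t^2}\Psi^\nu_tf=(\Psi^\nu_tf)*h_t$.
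\end{proof}

\section{Besov Spaces via Fractional Heat Kernel}\label{secheat}

Fix $0<\alpha<1$. There is a probability measure $\eta$ on $(0,\infty)$ with $\int e^{-\lambda r}\dd\eta(r)=e^{-\lambda^\alpha}$ for $\lambda>0$ \cite[Section IX.11]{Yos}. The \emph{fractional heat kernel}, which is the kernel of $e^{-\tau\cL^\alpha}$, is
\[
h_\alpha(\tau,x)=\int_0^\infty h(\tau^{1/\alpha}r,x)\dd\eta(r).
\]
The next theorem contains \cite[Theorem 3.4]{MPS}, where $s<1$ and $q<\infty$.

\begin{theorem}\label{heat}
Let $1\leq p,q\leq\infty$, $0<s<2$, $f\in L^p(\G)$ and $v(\tau)=f*h_\alpha(\tau,\cdot)$. Then
\[
\Big(\int_0^\infty\big(\tau^{1-\frac s2}\|\partial_\tau v(\tau)\|_{L^p}\big)^q\frac{\dd\tau}{\tau}\Big)^{1/q}\approx\|f\|_{\dot B^{\alpha s}_{p,q}}.
\]
\end{theorem}

\begin{proof}
Put $\tau=t^{2\alpha}$, so that $v(\tau)=\int H_{t^2r}f\dd\eta(r)$. The functions in \eqref{psi} are bounded in $L^p(\G)$, so we may differentiate under the integral to get $\tau\partial_\tau v=-\alpha^{-1}\Psi^\eta_tf$. Hence the left side above is a constant multiple of $N_{\alpha s}(\Psi^\eta_tf)$. By Theorem \ref{general}, it remains to check that $\eta$ has a finite moment of order $\gamma=\alpha s/2$. By scaling, $r^\gamma=C\int_0^\infty(1-e^{-\lambda r})\lambda^{-1-\gamma}\dd\lambda$. Since $0<\gamma<\alpha$, we get
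\[
\int_0^\infty r^\gamma\dd\eta(r)=C\int_0^\infty\big(1-e^{-\lambda^\alpha}\big)\lambda^{-1-\gamma}\dd\lambda<\infty.\qedhere
\]
\end{proof}

\section{Besov Spaces via Fractional Poisson Kernel}\label{secpoisson}

Fix $0<\alpha<1$. The \emph{fractional Poisson kernel} \cite{FF} is
\[
p_\alpha(t,x)=\frac{t^{2\alpha}}{4^\alpha\Gamma(\alpha)}\int_0^\infty r^{-1-\alpha}e^{-\frac{t^2}{4r}}h(r,x)\dd r.
\]
For $f\in L^p(\G)$ let $u(t)=f*p_\alpha(t,\cdot)$. The kernel acts on the right, as it must for left invariant fields. This is the convolution used in the proof of \cite[Theorem 4.6]{MPS}, although it is written there as $p_\alpha*f$. Replacing $r$ by $t^2r$ gives
\begin{equation}\label{sub}
u(t)=\int_0^\infty H_{t^2r}f\dd\mu(r),\qquad \dd\mu(r)=\frac{r^{-1-\alpha}e^{-\frac1{4r}}}{4^\alpha\Gamma(\alpha)}\dd r.
\end{equation}
The measure $\mu$ is positive, and
\begin{equation}\label{moments}
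\int_0^\infty r^\gamma\dd\mu(r)<\infty\qquad\text{for every real }\gamma<\alpha.
\end{equation}

\begin{theorem}\label{poisson}
Let $1\leq p,q\leq\infty$ and $f\in L^p(\G)$.
\begin{enumerate}
\item If $0<s<1$, then
\[
\Big(\int_0^\infty\big(t^{1-s}\|\nabla_\G u(t)\|_{L^p}\big)^q\frac{\dd t}{t}\Big)^{1/q}\approx\|f\|_{\dot B^s_{p,q}}.
\]
\item If $0<s<2\alpha$, then
\[
\Big(\int_0^\infty\big(t^{1-s}\|\partial_tu(t)\|_{L^p}\big)^q\frac{\dd t}{t}\Big)^{1/q}\approx\|f\|_{\dot B^s_{p,q}}.
\]
\item If $0<s<2$, then
\[
\Big(\int_0^\infty\big(t^{2-s}\|\Delta_bu(t)\|_{L^p}\big)^q\frac{\dd t}{t}\Big)^{1/q}\approx\|f\|_{\dot B^s_{p,q}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{move} and H\"older's inequality, each iterated horizontal derivative of $H_\tau f$ is bounded in $L^p(\G)$ and in $L^\infty(\G)$ by a multiple of $\tau^{-\beta}\|f\|_{L^p}$, with some $\beta\geq0$ for each norm. All negative moments of $\mu$ are finite. So $u(t)$ is smooth with bounded horizontal derivatives, and we may differentiate \eqref{sub} under the integral. Using \eqref{psi} and \eqref{move}, we find
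\[
t\,\partial_tu=-2\Psi^\mu_tf,\qquad t^2\cL u=\Psi^{r^{-1}\mu}_tf,\qquad tX_ju=\int_0^\infty f*(X_jh)_{t\sqrt r}\,\frac{\dd\mu(r)}{\sqrt r}.
\]

Statements (2) and (3) are now Theorem \ref{general} for $\nu=\mu$ and $\nu=r^{-1}\mu$. Indeed, the required moments of $\mu$ have orders $s/2$ and $s/2-1$, and in the respective ranges of $s$ these are finite by \eqref{moments}.

In (1) we have $k=1$, and the left side is comparable to $\sum_{j=1}^mN_s(tX_ju)$. The upper bound is Proposition \ref{upper} with $\phi=X_jh$ and $\nu=r^{-1/2}\mu$, since $(s-1)/2<\alpha$. For the lower bound, the second identity in \eqref{move} with $g=X_ju(t)$ gives
\[
H_{t^2}\Psi^{r^{-1}\mu}_tf=-t^2\sum_{j=1}^m(X_jX_ju)*h_t=-\sum_{j=1}^m(tX_ju)*(\widetilde X_jh)_t.
\]
Proposition \ref{lower} then yields $\|f\|_{\dot B^s_{p,q}}\lesssim\sum_{j=1}^mN_s(tX_ju)$.
\end{proof}

\begin{remark}
Theorem \ref{poisson} for $f\in\cS(\G)$ is \cite[Theorem 4.6]{MPS}. We never assumed that either side is finite, so each of the three quantities also decides whether a given $f\in L^p(\G)$ has finite Besov seminorm. The restriction $s<2\alpha$ in (2) was used only for the upper bound, because Proposition \ref{lower} requires no moment condition.
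\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} H.-Q. Bui, T. Candy: A characterisation of the Besov-Lipschitz and Triebel-Lizorkin spaces using Poisson like kernels, Contemp. Math. 693 (2017), 109--141.

\bibitem{BB} P. L. Butzer, H. Berens: Semi-Groups of Operators and Approximation, Springer, 1967.

\bibitem{CS} L. Caffarelli, L. Silvestre: An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{Cal} A. P. Calder\'on: Intermediate spaces and interpolation, the complex method, Studia Math. 24 (1964), 113--190.

\bibitem{Chr} M. Christ: $L^p$ bounds for spectral multipliers on nilpotent groups, Trans. Amer. Math. Soc. 328 (1991), 73--81.

\bibitem{FF} F. Ferrari, B. Franchi: Harnack inequality for fractional sub-Laplacians in Carnot groups, Math. Z. 279 (2015), 435--458.

\bibitem{Fol} G. B. Folland: Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13 (1975), 161--207.

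\bibitem{FS} G. B. Folland, E. M. Stein: Hardy Spaces on Homogeneous Groups, Mathematical Notes 28, Princeton University Press, 1982.

\bibitem{FM} H. F\"uhr, A. Mayeli: Homogeneous Besov spaces on stratified Lie groups and their wavelet characterization, J. Funct. Spaces Appl. (2012); arXiv:1007.4041.

\bibitem{Haa} M. Haase: A functional calculus description of real interpolation spaces for sectorial operators, Studia Math. 171 (2005), 177--195.

\bibitem{HRRV} G. Hu, D. Rottensteiner, M. Ruzhansky, J. T. van Velthoven: Besov and Triebel-Lizorkin spaces on homogeneous groups, arXiv:2501.08997.

\bibitem{Ing} J. Ingmanns: Estimates for commutators of fractional differential operators via harmonic extension, arXiv:2012.12072.

\bibitem{MPS} A. Maalaoui, A. Pinamonti, G. Speight: Function spaces via fractional Poisson kernel on Carnot groups and applications, J. Anal. Math. (2023), doi:10.1007/s11854-022-0255-y. Theorem numbers refer to arXiv:2005.06363.

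\bibitem{McI} A. McIntosh: Operators which have an $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{Saka} K. Saka: Besov spaces and Sobolev spaces on a nilpotent Lie group, T\^ohoku Math. J. 31 (1979), 383--437.

\bibitem{ST} P. R. Stinga, J. L. Torrea: Extension problem and Harnack's inequality for some fractional operators, Comm. Partial Differential Equations 35 (2010), 2092--2122.

\bibitem{Tai} M. H. Taibleson: On the theory of Lipschitz spaces of distributions on Euclidean $n$-space. I, J. Math. Mech. 13 (1964), 407--479.

\bibitem{Yos} K. Yosida: Functional Analysis, sixth edition, Springer, 1980.

\end{thebibliography}

\end{document}
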